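# Market Segmentation and Near-Optimal Bailouts in Financial Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cheapest capital injections that rule out self-fulfilling defaults are hard to compute, and in general networks hard even to approximate. We bound this difficulty by one statistic of the exposure matrix, its *segmentation* $\sigma$, which counts mutually separate lending relationships. A single polynomial-time algorithm finds, in any network of $n$ banks and for any balance sheets, a bailout within a factor $O(\sigma\log n)$ of the optimum, together with a lower bound that certifies this. The result allows partial recovery, for any fixed positive proportional failure cost, and objectives short of systemic solvency. Segmentation is bounded when exposures are within a constant factor of a matrix of bounded rank, and logarithmic in dense random networks. For exposures described by a fixed number of nonnegative factors, we obtain a ratio independent of $n$. In core-periphery networks with full failure costs, only the segmentation of the core matters.

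JEL Classification Codes: C61, C63, D85, G01, G21, G28

Keywords: Financial Networks, Bailouts, Self-Fulfilling Defaults, Core-Periphery Networks, Approximation Algorithms

## 1 Introduction

Interbank markets are tiered. In the German data of Craig and von Peter (2014), a few dozen banks lend densely to one another and intermediate for well over a thousand smaller ones. Because debts run in cycles, payments can freeze even when every bank could pay if it were paid. A regulator who wants to end such a freeze must decide where to put its money.

Jackson and Pernoud (2024) formulate this decision as the search for the smallest injections that make all banks solvent in the worst equilibrium. Assuming that a defaulting bank pays nothing, they prove that the problem is strongly NP-hard. They solve it for disjoint cycles, and for stars and cores with symmetric exposures. For other networks they offer a greedy policy that spends at most half of the total shortfall but can exceed the optimum by an arbitrary factor, and they study asymmetric cores by simulation. This leaves a basic question open: in which networks can a regulator compute a bailout that is provably close to the cheapest?

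We give four results.

First, we identify a sufficient condition in terms of one statistic. The *segmentation* $\sigma$ of a network is the largest number of creditor-debtor pairs that can be listed so that each debtor matters mainly to its own creditor. It does not depend on bank sizes or on capital. It equals one in a uniform clique, is less than twice the rank of the exposure matrix, and is logarithmic in dense random networks.

Second, and this is the main result, one algorithm comes within a factor $O(\sigma\log n)$ of the minimum bailout in every network (Proposition 2). Balance sheets are arbitrary, defaulting banks may make partial payments, and the regulator may ask for any weighted share of the banks to be solvent. The algorithm also returns a lower bound on the optimum, so its performance can be checked on the network at hand.

Third, if exposures are within a factor $R$ of a given model with $r$ nonnegative factors, the ratio is $O(r^2R)$, whatever the number of banks (Proposition 3).

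Fourth, under full failure costs, peripheral banks that deal with a single core bank do not affect these guarantees (Proposition 4). This covers the asymmetric core-periphery networks that Jackson and Pernoud leave to simulation.

The model descends from Eisenberg and Noe (2001) and Rogers and Veraart (2013). Demange (2018) values marginal injections for a fixed set of defaults. Egressy and Wattenhofer (2021) and Klages-Mundt and Minca (2022) prove hardness results for interventions in the best equilibrium. Removing bad equilibria with subsidies is also the subject of Segal (2003) and Bernstein and Winter (2012).

With zero recovery, the problem is a form of target set selection with partial incentives (Cordasco et al., 2015; Como, Durand, and Fagnani, 2026). That literature has strong hardness results (Chen, 2009; Charikar, Naamad, and Wirth, 2016). Its positive results concern special cases, such as uniform cliques, bounded treewidth (Ben-Zwi et al., 2011), or restricted thresholds (Feige and Kogan, 2019). When no bank has a capital buffer, the problem is minimum feedback arc set, for which Seymour (1995) and Even et al. (1998) give an $O(\log n\log\log n)$ approximation.

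The closest positive result comes from scheduling. If exposures have the exact product form $D_{ij}=\lambda_i\kappa_j$ and recovery is zero, the banks that precede $i$ matter to it only through their total $\kappa$. Ordering the banks is then a single-machine scheduling problem, with constant-factor approximations by Bansal and Pruhs (2014) and Cheung et al. (2017). We know of no earlier polylogarithmic guarantee, with arbitrary buffers, for exposures of rank two or for dense random networks.

Our proofs use several established tools. Truncated covering inequalities, and the scheme of either rounding a fractional solution or cutting it off, follow Carr et al. (2000). The randomized rounding is of the kind used by Kolliopoulos and Young (2005). The geometric price classes follow Bansal and Pruhs (2014), and Lemma 6 is the argument of Bar-Noy et al. (2001). What we add is the segmentation statistic, a family of inequalities valid for cascades, and a way to extract one sequence of rescues from a fractional solution.

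## 2 A Model of Debts, Defaults, and Bailouts

### 2.1 Banks and Payments

The banks are $N=\{1,\dots,n\}$, with $n\ge2$, and node $0$ stands for outside creditors. Bank $j$ owes $D_{ij}\ge 0$ to $i$, with $D_{jj}=0$. It has total liabilities $D_j^L$, interbank claims $D_j^A$, and outside assets $p_j\ge0$. Let
$$\theta_j=D_j^L-p_j,\qquad \Pi_{ij}=D_{ij}/D_j^L\quad(i,j\in N),$$
with $\Pi_{ij}=0$ if $D_j^L=0$. The columns of $\Pi$ sum to at most one. All data are rational.

The regulator injects $t_j\ge0$ into bank $j$. If the bank receives $u_j$ from other banks, it is *solvent* when $t_j+u_j\ge\theta_j$. Otherwise it loses a fixed amount $b\ge0$ and a share $a\in(0,1]$ of its assets. Its total payment, divided pro rata among its creditors, is
$$F^t_j(u_j)=\begin{cases}D_j^L&\text{if } t_j+u_j\ge\theta_j,\\ \big((1-a)(p_j+t_j+u_j)-b\big)^+&\text{otherwise.}\end{cases}$$
These are the canonical failure costs of Jackson and Pernoud. Their analysis of bailouts takes $a=1$, the case of *full failure costs*.

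An *equilibrium* is a vector with $u=\Pi F^t(u)$. The map is monotone, so by Tarski's theorem there is a least, or *worst*, equilibrium. Call $u\ge0$ a *ceiling* if $\Pi F^t(u)\le u$. The same theorem shows that the worst equilibrium lies below every ceiling.

### 2.2 The Regulator's Objective

Each bank has an importance $\omega_j\ge0$. We write $\omega(S)=\sum_{j\in S}\omega_j$, and the regulator has a target $\Omega\le\omega(N)$. An injection is *sufficient* if the banks that are solvent in the worst equilibrium have total importance at least $\Omega$. Let $\mathrm{OPT}$ be the infimum of $\sum_jt_j$ over sufficient injections.

Systemic solvency is the case $\omega\equiv1$, $\Omega=n$. There, every bank must receive at least its net imbalance $(\theta_j-D_j^A)^+$. Adding these amounts to $p$ makes the network *weakly balanced*, meaning that $\theta_j\le D_j^A$ for all $j$. Our guarantees can be applied after this step, so they also hold for the additional cost of preventing self-fulfilling defaults.

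## 3 Segmentation

Consider a list of creditor-debtor pairs $(i_1,j_1),\dots,(i_s,j_s)$ involving $2s$ distinct banks. The list is *separated* if there are weights $y_1,\dots,y_s>0$ such that
$$y_kD_{i_kj_k}>\sum_{l\ne k}y_lD_{i_lj_k}\qquad\text{for every }k. \tag{1}$$
In words, once each creditor is measured in a suitable unit, each debtor owes more to its own creditor than to all the other listed creditors together.

The **segmentation** $\sigma$ is the greatest length of a separated list, or $1$ if there is none. It is at most $n/2$. It is unchanged when rows or columns of $D$ are multiplied by positive numbers, so differences in bank size do not raise it.

**Proposition 1.** *Let $R\ge1$.*

*(i) If some matrix $M$ of rank $r\ge1$ satisfies $M_{ij}\le D_{ij}\le RM_{ij}$ for all $i\neq j$, then $\sigma<2rR$.*

*(ii) Suppose that all interbank exposures are at most $R$, and that for any two disjoint groups of $k$ banks, some bank in the first has a claim of at least $1$ on some bank in the second. Then $\sigma<k(R+2)$.*

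*(iii) If every interbank debt involves a member of a nonempty set $C$, then $\sigma\le|C|$.*

Part (i) includes the maximum-entropy networks used to estimate exposures (Upper and Worms, 2004). These have product form off the diagonal, so $\sigma=1$. Part (ii) allows irregular networks with many missing links. Part (iii) shows that a network with a small core has small segmentation, however its periphery is attached to the core.

## 4 Near-Minimum Bailouts in Any Network

### 4.1 The Guarantee

**Proposition 2.** *There is a randomized algorithm, running in expected polynomial time, that for every network returns a sufficient injection $t$ and a number $\mathrm{LB}\le\mathrm{OPT}$ such that*
$$\sum_jt_j\;\le\;O\!\left(\frac{\sigma}{a}\Big(\log n+\frac1a\Big)\right)\cdot\mathrm{LB}.$$
*The constant is absolute, the guarantee holds on every run, and the algorithm is not told $\sigma$.*

For fixed $a$ the ratio is $O(\sigma\log n)$. It does not depend on the capital of the banks or on the sizes of the debts. It therefore remains meaningful when a very small injection could unfreeze a very large system, which is where a bound in terms of the total shortfall says least.

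The lower bound also yields a result for a regulator with limited funds.

**Corollary 1.** *Fix $a$. Given a budget $W$, one can find in expected polynomial time an injection of cost $O(\sigma\log n)\,W$ whose solvent banks, in the worst equilibrium, have at least as much total importance as under any injection of cost at most $W$.*

### 4.2 How the Policy Is Found

A natural starting point is that every group of banks able to default together must contain a bank that is rescued. This condition is too weak once it is relaxed to a linear program. Take $a=1$ and a clique with unit debts, in which each bank needs $n/2$ incoming payments. The minimum bailout is $n/2+(n/2-1)+\dots+1$, about $n^2/8$. Yet rescuing each bank fully with probability $2/n$ meets the condition in expectation and costs only $n$.

A better condition accounts for the payments that rescued banks make. Suppose the banks in $S$ are solvent, and imagine that each other bank $i$ receives an extra $w_i$. Let $P$ be the set of further banks that the policy then makes solvent. If the banks in $P$ owe at most $w_i$ to every remaining bank $i$, the cascade cannot go beyond $S\cup P$. So a successful policy must either reach its target with $S\cup P$ or deliver more than $w_i$ to some creditor $i$.

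We write this condition as a linear inequality for every $S$ and $w$. A fractional policy could satisfy it by spreading its effect thinly over many creditors, each helped by different debtors. But such a pattern produces a long separated list. Hence some single creditor receives a share of order $1/\sigma$ of what is required.

Now scale the fractional policy by about $\sigma\log n$ and draw the injections independently. With high probability that creditor receives at least twice its $w_i$, so we may raise $w_i$ and repeat. Banks are added to $S$ as their rescue becomes certain. The resulting sequence has polynomial length and is fixed before any random draw, so one draw is likely to satisfy all of its steps.

## 5 Factor Models and Core-Periphery Networks

### 5.1 A Ratio Independent of the Number of Banks

Suppose that lending takes place in $r$ markets. In market $f$, bank $i$ lends with intensity $\lambda_{if}\ge0$ and bank $j$ borrows with intensity $\kappa_{jf}\ge0$. Actual exposures may depart from this description in any way, within a factor $R\ge1$:
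$$\sum_{f=1}^r\lambda_{if}\kappa_{jf}\;\le\;D_{ij}\;\le\;R\sum_{f=1}^r\lambda_{if}\kappa_{jf}\qquad(i\ne j). \tag{2}$$

**Proposition 3.** *Given $\lambda$, $\kappa$, and $R$ satisfying (2), a deterministic polynomial-time algorithm finds a sufficient injection of cost $O(r^2R/a^2)\cdot\mathrm{OPT}$.*

The logarithm disappears because each step of the sequence can be assigned to one market, and each possible injection is useful during one interval of steps. What remains is an interval covering problem in each market.

### 5.2 Asymmetric Cores with Arbitrary Peripheries

Now let the network consist of a core of $n_C\ge2$ banks, together with peripheral banks that each deal with only one core bank and with node $0$. The number, debts, and assets of the peripheral banks are unrestricted.

Such a periphery can make $\sigma$ as large as $n_C$, even if the core is a uniform clique. However, the periphery of a bank only changes the price at which money can be delivered to that bank, and our algorithm can handle arbitrary prices. Let $\sigma_C$ be the segmentation of the core alone.

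**Proposition 4.** *Consider systemic solvency in a weakly balanced core-periphery network with full failure costs. A bailout of cost $O(\sigma_C\log n_C)\cdot\mathrm{OPT}$ can be found in expected polynomial time. Given a model (2) for the core alone, a bailout of cost $O(r^2R)\cdot\mathrm{OPT}$ can be found in deterministic polynomial time.*

**Corollary 2.** *In the setting of Proposition 4:*

*(i) If all exposures within the core lie in $[1,R]$, the ratio is $O(R)$.*

*(ii) Suppose that exposures within the core are at most $R$, and that each is at least $1$ independently with probability at least $q>0$. With probability at least $1-1/n_C$, the ratio is $O(Rq^{-1}\log^2n_C)$ simultaneously for all balance sheets and peripheries.*

After a change of units, part (ii) includes the independent uniform exposures in the simulations of Jackson and Pernoud.

## 6 Discussion

### 6.1 The Dependence on Segmentation

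Some substantial dependence on $\sigma$ is unavoidable. Target set selection with partial incentives is the bailout problem with $a=1$ and reciprocal unit debts. It cannot be approximated within $2^{\log^{1-\varepsilon}n}$ unless NP has quasi-polynomial algorithms (Chen, 2009; Cordasco et al., 2015). Since $\sigma\le n/2$, the same assumption rules out any ratio that is polylogarithmic in both $\sigma$ and $n$.

Small segmentation is sufficient for a good approximation, but it is not necessary. Disjoint cycles are highly segmented and easy to solve.

### 6.2 Other Threshold Problems

When $a=1$, the proofs use only the matrix $D$, the thresholds $\theta$, and a list of priced threshold reductions for each agent. They therefore give an $O(\sigma\log n)$ approximation for weighted target set selection, and for minimum subsidies that uniquely implement participation in games with additive positive externalities.

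### 6.3 Limits of the Results

Our bounds say little about sparse networks with many separate relationships, and we have not optimized their constants, which are large. Purely fixed failure costs ($a=0$) are not covered, nor are limited budgets in the best equilibrium. Proposition 4 requires full failure costs. We do not know whether the logarithm in Proposition 2 can be removed.

## Appendix A: Proofs

### A.1 Segmentation

**Proof of Proposition 1.** Fix a separated list of length $s$.

(i) Define the $s\times s$ matrix $X_{lk}=y_lM_{i_lj_k}/(y_kD_{i_kj_k})$. No listed creditor is a listed debtor, so only off-diagonal entries of $M$ appear. Thus $X$ is nonnegative, its diagonal entries are at least $1/R$, and by (1) its column sums are less than $2$. It has rank at most $r$, so it has at most $r$ nonzero eigenvalues, each of modulus less than $2$. Hence $s/R\le\operatorname{tr}X<2r$.

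(ii) Suppose $s\ge k(R+2)$, and order the list so that $y_1\ge\dots\ge y_s$. By (1), each of the last $k$ debtors owes less than $R$ in total to the first $s-k$ creditors. So it owes $1$ or more to fewer than $R$ of them. More than $s-k-kR\ge k$ of these creditors therefore have no claim of at least $1$ on any of the last $k$ debtors, a contradiction.

(iii) The listed pairs are disjoint, and each contains a member of $C$. ∎

The next lemma is the only place where segmentation enters the algorithm.

**Lemma 1.** *Let $U\subseteq N$ be nonempty, and let $\bar w_i>0$ and $x_i\ge0$ for $i\in U$. For $i,j\in U$ put*
$$e_{ij}=\min\{1,D_{ij}/\bar w_i\},\qquad \bar e_j=\max_{i\in U}e_{ij}. \tag{3}$$
*Then*
$$\sum_{j\in U}x_j\bar e_j\le4\sigma\Big(\max_{i\in U}\sum_{j\in U}x_je_{ij}+\max_{j\in U}x_j\Big).$$

**Proof.** Call the left side $Z$ and the two maxima $\rho$ and $\xi$. Suppose $Z>4\sigma(\rho+\xi)$.

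For each $j$ with $\bar e_j>0$, fix a creditor $i(j)$ attaining $\bar e_j$. Note that $i(j)\ne j$. Draw $j_1,\dots,j_{2\sigma+1}$ independently, choosing $j$ with probability $x_j\bar e_j/Z$, and let $i_k=i(j_k)$. Call the index $k$ *good* if
$$\sum_{l\ne k}\Big(\frac{e_{i_lj_k}}{\bar e_{j_k}}+\mathbf 1\{i_l=j_k\}\Big)<1.$$
Conditional on $j_l$, the $l$th summand has expectation at most $(\rho+\xi)/Z$. By Markov's inequality, $k$ is good with probability greater than $1/2$. Some outcome therefore has at least $\sigma+1$ good indices.

If $k\neq l$ are good, then $i_l\ne j_k$ and $i_k\ne j_l$. Also $i_l\ne i_k$, since otherwise the first term of a summand would equal $1$. It follows that $j_l\ne j_k$. So the good pairs involve distinct banks.

For good $k$ and $l\ne k$ we have $e_{i_lj_k}<1$, so this entry is not truncated. Thus
$$\sum_{l\ne k}\frac{D_{i_lj_k}}{\bar w_{i_l}}<\bar e_{j_k}\le\frac{D_{i_kj_k}}{\bar w_{i_k}}.$$
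The good pairs form a separated list with weights $y_l=1/\bar w_{i_l}$, and this list is longer than $\sigma$. ∎

### A.2 Pledges and Partial Payments

It is convenient to study money that is released only if it makes its recipient solvent. Under *pledges* $\ell\ge0$, bank $j$ is solvent if $\ell_j+u_j\ge\theta_j$, and then pays $D_j^L$. Otherwise it pays
$$G_j(u_j)=\big((1-a)\min\{p_j+u_j,D_j^L\}-b\big)^+.$$
The function $G_j$ is nondecreasing and $(1-a)$-Lipschitz, and
$$G_j\le(1-a)D_j^L. \tag{4}$$
Write $E_j^\ell$ for the resulting payment function. Equilibria, ceilings, and sufficiency are defined as before.

**Lemma 2.** *Sufficient pledges are also sufficient as injections. Conversely, if $t$ is a sufficient injection, there are sufficient pledges of total at most $\sum_jt_j/a$.*

**Proof.** We have $E^\ell\le F^\ell$. So the worst equilibrium under injections $\ell$ is a ceiling under pledges $\ell$, which gives the first claim.

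For the second, let $\ell=\sum_{k\ge0}((1-a)\Pi)^kt$. Then $\ell=t+(1-a)\Pi\ell$ and $\sum_j\ell_j\le\sum_jt_j/a$. Let $u$ be the worst equilibrium under pledges $\ell$, and put $u'=u+(1-a)\Pi\ell$.

Since $t+u'=\ell+u$, the same banks are solvent at $(t,u')$ and at $(\ell,u)$. Moreover $F^t_j(u'_j)\le E^\ell_j(u_j)+(1-a)\ell_j$ for every $j$. Hence $\Pi F^t(u')\le u'$, so $u'$ is a ceiling under $t$. Every bank that is solvent in the worst equilibrium under $t$ is therefore solvent at $(\ell,u)$. ∎

For $S\subseteq N$, always write $U=N\setminus S$. Given $w\in\mathbb R_+^U$, define a map on $\mathbb R^U$ by
$$H_i(u)=w_i+\sum_{j\in S}D_{ij}+\sum_{j\in U}\Pi_{ij}G_j(u_j).$$
It is monotone and an $\ell_1$-contraction, so it has a unique fixed point $u(S,w)\ge0$. Iterating $H$ shows that $u(S,w)\le\tilde u$ whenever $H(\tilde u)\le\tilde u$.

This fixed point can be computed exactly in polynomial time. Each $G_j$ has at most three linear pieces. Follow the fixed point of $H-z\mathbf 1$ as $z$ falls from a large value to zero. On each linear piece it rises at rate $(I-J)^{-1}\mathbf 1\ge\mathbf 1$, where $J\ge0$ is the Jacobian of $H$. Each coordinate thus crosses each of its breakpoints at most once, and at most $2n+1$ linear systems are solved.

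**Lemma 3.** *Fix pledges $\ell$, with worst equilibrium $u^*$ and solvent set $A$. Let $u=u(S,w)$ and $P=\{j\in U:\ell_j+u_j\ge\theta_j\}$.*

*(i) If $\sum_{j\in P}D_{ij}\le w_i$ for all $i\in U$, then $A\subseteq S\cup P$.*

*(ii) If $S\subseteq A$ and $w_i\le a\sum_{j\in A\setminus S}D_{ij}$ for all $i\in U\setminus A$, then $u_i\le u_i^*$ for all $i\in U\setminus A$.*

**Proof.** (i) Extend $u$ by setting $u_i=D_i^A$ for $i\in S$. Then $(\Pi E^\ell(u))_i\le u_i$ for $i\in S$. For $i\in U$,
$$(\Pi E^\ell(u))_i\le\sum_{j\in S}D_{ij}+\sum_{j\in U}\Pi_{ij}G_j(u_j)+\sum_{j\in P}D_{ij}\le H_i(u)=u_i.$$
So $u$ is a ceiling, and the banks in $U\setminus P$ default at $u^*\le u$.

(ii) Let $\tilde u_i=u_i^*$ on $U\setminus A$, and $\tilde u_i=w_i+D_i^A$ on $U\cap A$. Clearly $H_i(\tilde u)\le\tilde u_i$ on $U\cap A$. By (4), each $j\in U\cap A$ pays $D_j^L\ge G_j(\tilde u_j)+aD_j^L$ at $u^*$. Therefore, for $i\in U\setminus A$,
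$$u_i^*\ge\sum_{j\in S}D_{ij}+\sum_{j\in U}\Pi_{ij}G_j(\tilde u_j)+a\sum_{j\in A\setminus S}D_{ij}\ge H_i(\tilde u).$$
Thus $H(\tilde u)\le\tilde u$, and so $u\le\tilde u$. ∎

### A.3 Testing a Fractional Policy

In a *menu problem*, each bank $j$ has finitely many options $h=0,1,\dots$. Their pledges satisfy $0\le\ell_{j,0}\le\ell_{j,1}\le\cdots$, and the last is at least $\theta_j$. Option $0$ is free, and option $h\ge1$ has price $c_h=2^hc$, for a fixed $c>0$. Let $\mathrm{OPT}_M$ be the least total price of a sufficient choice of one option per bank.

A *fractional policy* has coordinates $x_{j,h}\in[0,1]$, with $x_{j,0}=1$. Its price is $\sum_{j,h\ge1}c_hx_{j,h}$. An optimal choice $(h_j^*)$ gives the fractional policy $x^*_{j,h}=\mathbf 1\{h\le h_j^*\}$, whose price is at most $2\,\mathrm{OPT}_M$.

Fix a scale $\alpha\ge1$, and call option $(j,h)$ *sure* if $\alpha x_{j,h}\ge1$. Let $D_{\min}$ be the smallest positive interbank exposure, or $1$ if there is none. Put $\bar w_i=w_i$ if $w_i>0$, and $\bar w_i=D_{\min}$ otherwise. Define the grids
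$$\mathcal G_k=\{a2^hD_{kj}: D_{kj}>0,\ 0\le h\le\lceil\log_2n\rceil\}.$$
They have the following property:
$$\sum_{j\in J}D_{kj}\ge\frac{2\bar w_k}{a}\quad\Longrightarrow\quad \mathcal G_k\text{ has an element in }\Big(w_k,\ a\sum_{j\in J}D_{kj}\Big]. \tag{5}$$
Indeed, the sum lies between its largest term and $n$ times that term. So some $g\in\mathcal G_k$ satisfies $g\le a\sum_{j\in J}D_{kj}<2g$, and then $g>\bar w_k\ge w_k$.

The following test either rejects $x$ or lists requirements that the options eventually bought should meet. Start with $S=\emptyset$, $w=0$, and $v=0$, and repeat these rounds.

1. If $\omega(S)\ge\Omega$, **accept**.

2. For $j\in U$, replace $v_j$ by $\max\{v_j,u_j(S,w)\}$. The *current option* of $j$ is the least $h$ with $\ell_{j,h}+v_j\ge\theta_j$. Write $x_j$ for its coordinate in $x$.

3. If some current option is sure, add its bank to $S$, reset $w$ to zero, and start a new round.

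4. Define $e_{ij}$ and $\bar e_j$ by (3), and let $q_j=\min\{1,\omega_j/(\Omega-\omega(S))\}$. If
$$\sum_{j\in U}x_j(q_j+\bar e_j)\ge1 \tag{6}$$
fails, **reject** and return inequality (6).

5. If $\sum_{j\in U}x_jq_j\ge1/2$, record this *final requirement*: the banks whose current options are bought have total importance at least $\Omega-\omega(S)$. Then **accept**.

6. Otherwise $\sum_{j\in U}x_j\bar e_j>1/2$. A *selection rule*, specified below, either gives up or picks $k\in U$ with
$$\sum_{j\in U}D_{kj}\ge2\bar w_k/a. \tag{7}$$
Record this *requirement*: either the current option of $k$ is bought, or the banks whose current options are bought owe $k$ at least $2\bar w_k/a$. Raise $w_k$ to the next larger element of $\mathcal G_k$, which exists by (5) and (7). Start a new round.

Each grid has at most $n(n-1)$ elements, and $S$ grows at most $n$ times. So the test records at most $n^4$ requirements and runs in polynomial time. Whenever it passes step 3, every current option has $x_j<1/\alpha$.

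**Lemma 4.** *(i) Every inequality returned by the test holds at $x^*$.*

*(ii) Suppose the test accepts. Buy any set of options that includes all sure options and meets all requirements, and give each bank its highest bought option. The resulting pledges are sufficient.*

**Proof.** (i) Apply Lemma 3(i) to the optimal choice and the current $(S,w)$. Either $\omega(P)\ge\Omega-\omega(S)$, or $\sum_{j\in P}D_{ij}>w_i$ for some $i\in U$. In the first case $\sum_{j\in P}q_j\ge1$. In the second, $\sum_{j\in P}e_{ij}\ge1$, whether or not $w_i=0$. Since $v\ge u(S,w)$ on $U$, the current option of each $j\in P$ is at most $h_j^*$, and so has coordinate $1$ in $x^*$. This proves (6) at $x^*$.

(ii) Let $u^*$ and $A$ be the worst equilibrium and the solvent set under the resulting pledges. We show by induction that throughout the test
$$S\subseteq A,\qquad\text{and for all }i\notin A:\quad w_i\le a\sum_{j\in A\setminus S}D_{ij},\quad v_i\le u_i^*.$$
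These conditions hold initially, and step 2 preserves them by Lemma 3(ii).

Any bank $j$ whose current option is bought belongs to $A$. Otherwise we would have $\ell_j+u_j^*\ge\ell_j+v_j\ge\theta_j$, which says that $j\in A$. In particular, step 3 preserves the conditions.

In step 6 there is nothing to check if $k\in A$. If $k\notin A$, its current option is not bought. The requirement then gives $\sum_{j\in A\setminus S}D_{kj}\ge2\bar w_k/a$, and by (5) the new $w_k$ satisfies its bound.

Acceptance in step 1 or step 5 now implies $\omega(A)\ge\Omega$. ∎

**Lemma 5.** *In polynomial time, we either reach a test in which the selection rule gives up, or find a number $B\le4\,\mathrm{OPT}_M$ and an accepted fractional policy of price at most $B$.*

**Proof.** Try $B=0,2c,4c,\dots$ in order. For each $B$, run the ellipsoid method over the fractional policies of price at most $B$, using the test as the separation oracle. Stop as soon as the test accepts or the rule gives up.

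The returned inequalities have polynomial bit length. So after polynomially many queries, the method either stops or shows that the returned inequalities have no solution of price at most $B$ (Grötschel, Lovász, and Schrijver, 1988, Chapter 6). By Lemma 4(i), the second outcome is impossible once $B\ge2\,\mathrm{OPT}_M$. Since $\mathrm{OPT}_M$ is either zero or at least $2c$, we stop with $B\le4\,\mathrm{OPT}_M$. ∎

### A.4 The Main Guarantee

**Proof of Proposition 2.**

*Reduction to menus.* Suppose zero pledges are not sufficient. Let $u^0$ be their worst equilibrium and $A^0$ its solvent set. Pledges that are all smaller than $\min_{j\notin A^0}(\theta_j-u_j^0)$ leave $u^0$ an equilibrium, and so are not sufficient.

Outside $A^0$, the vector $u^0$ equals $u(A^0,0)$, so this minimum is a positive rational of polynomial bit length. We can therefore fix $\eta>0$, of polynomial bit length, such that sufficient pledges total at least $\eta$ unless zero pledges suffice.

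Take $c=\eta/(2n)$, $\ell_{j,0}=0$, and $\ell_{j,h}=c_h$, continuing until the pledge reaches $\theta_j$. Rounding a pledge $\ell_j$ up to an option, or down to the last option if it is larger, gives a price of at most $2\ell_j+\eta/n$. Together with Lemma 2, this yields
$$\mathrm{OPT}_M\le3\,\mathrm{OPT}/a. \tag{8}$$
Also by Lemma 2, any sufficient choice of options is a sufficient injection whose cost is its price.

*The selection rule.* Let $\mu=\lceil48\ln n+4/a\rceil$. For a guess $\hat\sigma\ge1$, set $\alpha=16\hat\sigma\mu$. In step 6, choose $k$ to maximize $\rho_k=\sum_{j\in U}x_je_{kj}$, and give up if $\rho_k<1/(16\hat\sigma)$.

If the rule does not give up, then $x_j<1/\alpha$ gives $\sum_je_{kj}\ge\alpha\rho_k\ge\mu\ge2/a$. This implies (7). If $\hat\sigma\ge\sigma$, the rule never gives up, because Lemma 1 gives
$$\rho_k\ge\frac1{8\sigma}-\frac1\alpha\ge\frac1{16\hat\sigma}.$$
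Apply Lemma 5 with $\hat\sigma=1,2,\dots$ until it succeeds. We obtain $\hat\sigma\le\sigma$, a number $B\le4\,\mathrm{OPT}_M$, and an accepted policy $x$ of price at most $B$.

*Rounding.* Buy each option independently with probability $\min\{1,\alpha x_{j,h}\}$. All sure options are bought, and the expected total price is at most $\alpha B$.

Consider a requirement recorded in step 6. Let $Y$ be the sum of $e_{kj}$ over the banks $j$ whose options, current in that round, are bought. This is a sum of independent variables in $[0,1]$ with mean $\alpha\rho_k\ge\mu$. Chernoff's bound gives
$$\Pr[Y<\mu/2]\le e^{-\mu/8}\le n^{-6}\le\frac1{4n^4}.$$
If $Y\ge\mu/2\ge2/a$, these banks owe $k$ at least $2\bar w_k/a$, so the requirement is met. The final requirement is handled in the same way, with $q_j$ in place of $e_{kj}$. There the mean is at least $\alpha/2\ge\mu$, and a sum of at least $1$ is enough.

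All requirements thus hold with probability at least $3/4$. By Markov's inequality, the total price is at most $2\alpha B$ with probability at least $1/2$. Both events can be checked, so we redraw until both occur. This takes at most four draws in expectation.

By Lemma 4(ii) the result is sufficient. Put $\mathrm{LB}=aB/12$, which is at most $\mathrm{OPT}$ by (8). The cost is at most
$$2\alpha B\le\frac{384\,\sigma\mu}{a}\,\mathrm{LB}.\qquad ∎$$

**Proof of Corollary 1.** Scale the importances to integers and run a binary search on $\Omega$. Maintain a lower target, initially $0$, for which Proposition 2 returns $\mathrm{LB}\le W$. Maintain an upper target, initially $\omega(N)+1$, that cannot be reached with budget $W$. Any target for which $\mathrm{LB}>W$ is of the second kind. When the two targets differ by one, return the injection computed for the lower one. ∎

### A.5 Factor Models

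We include the interval covering argument of Bar-Noy et al. (2001), in the form that we need.

**Lemma 6.** *Points $s$ on a line have demands $\Delta_s>0$. Each item $I$ is an interval with size $\kappa_I\ge0$ and price $c_I\ge0$. Suppose that numbers $x'_I\in[0,1]$ satisfy*
$$\sum_{I\ni s}x'_I\min\{\kappa_I,\Delta_s\}\ge2\Delta_s\qquad\text{for every }s. \tag{9}$$
*Then one can find in polynomial time a set of items, of total price at most $4\sum_Ic_Ix'_I$, whose sizes meet the demand at every point.*

**Proof.** Start with $Q=\emptyset$. While some demand is unmet by $Q$, take a point $s$ with the largest unmet part $\Delta'$. Put $g_I=\min\{\kappa_I,\Delta'\}$ for items $I\notin Q$ that contain $s$, and $g_I=0$ for other items. The items of $Q$ that contain $s$ have total size less than $\Delta_s$, so (9) gives
$$\sum_Ig_Ix'_I\ge\frac{\Delta'}{\Delta_s}(2\Delta_s-\Delta_s)=\Delta'.$$
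Subtract from the remaining prices the largest multiple of $g$ that leaves them nonnegative. Add to $Q$ an item with $g_I>0$ whose remaining price is zero. Once all demands are met, go through $Q$ in reverse order and discard each item that is not needed.

Fix an iteration, with its $s$, $\Delta'$, and $g$, and let $Q_0$ be the set at its start. Each surviving item outside $Q_0$ contains a *witness* point, at which $Q_0$ and the other survivors do not meet the demand.

Consider the survivors outside $Q_0$ that contain $s$ and have a witness at or to the right of $s$. All of them contain the nearest of these witnesses. Apart from the item with that witness, their total size is therefore less than $\Delta'$. So their total $g$-weight is at most $2\Delta'$. The same holds on the left. The survivors thus have $g$-weight at most $4\Delta'\le4\sum_Ig_Ix'_I$.

Sum over iterations with the multiples used. The survivors' prices were subtracted in full, and no item lost more than its price. This gives the bound. ∎

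**Proof of Proposition 3.** Use the menus from the proof of Proposition 2, and set $\alpha=8rR/a$.

In step 6, consider the markets $f$ in which some $i\in U$ has $\lambda_{if}>0$. For each, let $\delta_f$ be the minimum of $\bar w_i/\lambda_{if}$ over these banks, attained at $k(f)$. By (2),
$$\bar e_j\le\min\Big\{1,R\sum_f\frac{\kappa_{jf}}{\delta_f}\Big\}\le R\sum_f\min\Big\{1,\frac{\kappa_{jf}}{\delta_f}\Big\}.$$
Since $\sum_jx_j\bar e_j>1/2$, some market $f$ satisfies
$$\sum_{j\in U}\alpha x_j\min\{\kappa_{jf},\delta_f\}\ge\frac{4\delta_f}{a}. \tag{10}$$
Select $k=k(f)$, and assign this round to market $f$ with demand $\Delta=2\delta_f/a$.

Because $\alpha x_j<1$, inequality (10) gives $\sum_{j\in U\setminus\{k\}}\kappa_{jf}\ge4\delta_f/a-\delta_f\ge\Delta$. Any set of banks other than $k$ with total $\kappa_{jf}$ at least $\Delta$ owes $k$ at least $\lambda_{kf}\Delta=2\bar w_k/a$. This proves (7), so the rule never gives up. It also shows that the requirement of this round is met whenever the bought current options have total $\kappa_{jf}$ at least $\Delta$.

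Apply Lemma 5 to obtain $B$ and an accepted $x$. During its test, $v$ never decreases and banks never return to $U$. Hence the rounds in which a given option is current form an interval.

For each market $f$, take as points the rounds assigned to it. Take as items the options $(j,h)$, with sizes $\kappa_{jf}$ and $x'_{j,h}=\min\{1,\alpha x_{j,h}\}$. Since $\Delta\ge\delta_f$, inequality (10) implies (9).

The final requirement, if there is one, forms one more instance. It has a single point, sizes $\omega_j$, and demand $\Omega-\omega(S)$. There (9) holds because $\alpha/2\ge2$.

Buy all sure options and the options that Lemma 6 selects in these at most $r+1$ instances. The result is sufficient by Lemma 4(ii). Its price is at most
$$\alpha B+4(r+1)\alpha B=O(r^2R/a)\cdot\mathrm{OPT}_M.$$
Now use (8). ∎

### A.6 Core-Periphery Networks

**Proof of Proposition 4.** With $a=1$, pledges and injections coincide. Scale all data to integers.

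A *package* for a core bank $i$ consists of a set $Q$ of its peripheral banks and a direct injection $d\ge0$. Its cost and the amount it delivers to $i$ are, respectively,
$$d+\sum_{k\in Q}\theta_k^+\qquad\text{and}\qquad d+\sum_{k\in Q}D_{ik}.$$
Consider the network formed by the core alone, with the same $\theta_i$ and with debts to the periphery treated as outside debts. Treat the delivered amounts as pledges. We claim that $\mathrm{OPT}$ is the least cost of packages that make every bank in this network solvent.

Given such packages, inject $d$ into each core bank and $\theta_k^+$ into each $k\in Q$. The banks in the sets $Q$ pay in every equilibrium, so all core banks are solvent. All peripheral banks are then solvent by weak balance.

Conversely, given a sufficient injection $t$, form for each core bank $i$ the package with $d=t_i$ and with $Q$ equal to its peripheral banks having $t_k\ge\theta_k$. These packages cost at most $\sum_jt_j$. Let $A$ be the solvent set in the worst equilibrium of the core network. In the full network, let the banks in $A$, their peripheries, and all the sets $Q$ pay in full, and let the other banks pay nothing. At the resulting receipts, every one of those other banks is insolvent, so the receipts form a ceiling. Since $t$ is sufficient, $A$ is the whole core. This proves the claim.

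Direct injections in packages may be rounded down to integers, so optimal packages have integer costs. For each $z\in\{0,1,2,4,\dots\}$, we now construct a package of cost at most $2z$ that delivers at least as much as any package of cost at most $z$.

Include all peripheral banks with $\theta_k^+=0$. Then take those with $0<\theta_k\le z$ and $D_{ik}>\theta_k$, in decreasing order of $D_{ik}/\theta_k$, until the cost reaches $z$. If the list runs out first, inject the rest of $z$ directly. This is the optimal fractional knapsack solution with its last item rounded up, so it has the stated properties.

Let option $0$ be the package for $z=0$. Let option $h\ge1$ be the package for $z=2^{h-1}$, priced at $2^h$, and stop once $z\ge\theta_i$. If an earlier package delivers more, use it instead. This is a menu problem on the core with $\mathrm{OPT}_M\le4\,\mathrm{OPT}$, and every option costs at most its price.

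The selection rules and roundings in the proofs of Propositions 2 and 3 apply to any menu problem. Here they give prices $O(\sigma_C\log n_C)\cdot\mathrm{OPT}_M$ and $O(r^2R)\cdot\mathrm{OPT}_M$. ∎

**Proof of Corollary 2.** For (i), use (2) with $r=1$ and $\lambda\equiv\kappa\equiv1$.

For (ii), let $k=\lceil3q^{-1}\ln n_C\rceil$. There are at most $n_C^{2k}$ ordered pairs of disjoint groups of $k$ core banks. For each pair, the probability that the first group has no claim of at least $1$ on the second is at most $e^{-qk^2}\le n_C^{-3k}$. So with probability at least $1-1/n_C$, Proposition 1(ii) gives $\sigma_C<k(R+2)$. This event depends only on the exposures within the core, and Proposition 4 completes the proof. ∎
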